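\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\ov}{\overline}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\begin{document}

\begin{center}
{\Large\bf On excluding two obstructions for line graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ding, Weber, and Xia recently characterized $\{\mathbb L_1,\mathbb L_3\}$-free graphs, where $\mathbb L_1$ is the claw and $\mathbb L_3$ is the square of the six-vertex path. Their proof combines connectivity results, splitter theorems, finite test theorems, and computer enumeration. We give a short proof that needs none of these. It takes place in the complement and turns on whether the complement has an induced six-vertex path. Independently, we also give short proofs of their two central splitter theorems for twin-free graphs.
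\end{abstract}

\section{Introduction}

Line graphs are a classical example of a class described by forbidden induced subgraphs. Beineke \cite{beineke} found the nine obstructions for line graphs of simple graphs, and Bermond and Meyer \cite{line} found the seven obstructions $\mathbb L_1,\ldots,\mathbb L_7$ for line graphs of multigraphs. One may ask which further graphs appear when only part of such a list is excluded. This was studied by \v Solt\'es \cite{soltes} and by Lai and \v Solt\'es \cite{lai} for the first list, and by Weber \cite{weber} for the second.

Ding, Weber, and Xia \cite{dwx} developed a theory of extending induced subgraphs that culminates in the answer for $\{\mathbb L_1,\mathbb L_3\}$, namely \cite[Theorem 5.2]{dwx}. Their proof, the only one we know of, draws on all three parts of that theory and on a dozen computer enumerations. The main purpose of this paper is to prove the same theorem directly and by hand.

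Graphs are finite and simple, and our notation is that of \cite{dwx}. Thus $H\preceq G$ means that $G$ has an induced subgraph isomorphic to $H$, and $H\prec G$ means that moreover $|H|<|G|$. A vertex is {\it complete} to a set if it is adjacent to all its members, {\it misses} the set if it is adjacent to none, and, when it lies outside the set, is {\it mixed} on it otherwise. Edges and subgraphs are treated here as vertex sets. Two vertices with equal closed neighborhoods are {\it twins}, and a graph without twins is {\it prime}. Complements of prime graphs are {\it coprime}; in these, no two vertices have equal open neighborhoods.

Take disjoint connected graphs $G_1,G_2$, each with at least two vertices, and in each $G_i$ a vertex $v_i$ whose neighborhood $N_i$ is a clique. Identifying $v_1$ and $v_2$ produces a {\it simplicial sum}. When $|N_1|,|N_2|\ge2$, deleting $v_1,v_2$ and making $N_1$ complete to $N_2$ produces a {\it simplicial join}. A connected graph with at least two vertices is {\it irreducible} if it arises in neither way.

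In Section 2, we determine the irreducible prime $\{\mathbb L_1,\mathbb L_3\}$-free graphs $G$. There are three cases. If $\ov G$ has no triangle, an argument adapted from Atminas, Collins, Lozin, and Zamaraev \cite{aclz} describes its components. If $\ov G$ has a triangle and an induced $P_6$, we show that one vertex lies in all its triangles, and the first case then reveals the whole graph. In the remaining case, $G$ is a line graph. The only result we quote is the Bermond--Meyer theorem, which the proof in \cite{dwx} uses as well.

In Section 3, we revisit the two splitter theorems that \cite{dwx} singles out as central. They are not needed in Section 2, but they too have short proofs; for connected graphs, one extremal choice suffices. The finite test theorems of \cite{dwx} are neither used nor reproved here.

Since Section 2 works in the complement, we first translate two of the hypotheses.

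\begin{observation}\label{obs}
The following hold for every graph $G$ and its complement $H$.
\begin{enumerate}[label=(\arabic*)]
\parskip -2pt
\item $G$ is claw-free if and only if no vertex of $H$ misses a triangle of $H$. In that case, a vertex of $H$ complete to an edge $e$ is adjacent to every vertex that misses $e$.
\item Suppose $G$ is claw-free and irreducible. Let $(V_1,V_2)$ partition $V(H)$, and let the nonadjacent pairs of $H$ in $V_1\times V_2$ be exactly $S_1\times S_2$, where $S_1,S_2$ are stable in $H$. Then $\min\{|V_1|,|V_2|\}\le1$.
\end{enumerate}
\end{observation}

\noindent{\bf Proof.} Part (1) is immediate. Suppose (2) fails. In $G$, the edges between $V_1$ and $V_2$ are all the pairs between the cliques $S_1$ and $S_2$. As $G$ is connected, we can pick $s_i\in S_i$. If $|S_1|,|S_2|\ge2$, then $G$ is a simplicial join of copies of $G[V_1\cup\{s_2\}]$ and $G[V_2\cup\{s_1\}]$. If, say, $S_1=\{s_1\}$, then the neighbors of $s_1$ in $G[V_1]$ form a clique, since $G$ is claw-free. So $G$ is a simplicial sum of $G[V_1]$ and $G[V_2\cup\{s_1\}]$. Both contradict irreducibility. \hfill$\Box$

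\section{Characterizing $\{\mathbb L_1,\mathbb L_3\}$-free graphs}

Let $\A$ be the path $v_1v_2\cdots v_6$ with the single chord $v_2v_5$. When we say that a list of six vertices {\it is an $\A$}, we mean that they induce this graph in the order listed. Let $\E$ be the tree obtained from $P_5$ by attaching a leaf to its middle vertex. With $\cup$ denoting disjoint union, the graphs $\mathbb L_i$ have the following complements:
\[
\begin{array}{c|ccccccc}
i&1&2&3&4&5&6&7\\ \hline
\rule{0pt}{13pt}\ov{\mathbb L}_i&K_3\cup K_1&C_5\cup K_1&\A&P_4\cup K_2&P_6&\E\cup K_1&3K_2\cup K_1
\end{array}
\]
The Bermond--Meyer theorem \cite{line} says that the class $\cal L$ of line graphs of multigraphs is exactly the class of $\{\mathbb L_1,\ldots,\mathbb L_7\}$-free graphs.

The other classes in the characterization are as follows. The class $\cal J$ consists of the connected coprime graphs with no cycle of length three or four. For $p\ge q\ge r\ge p-1$, write $K_{p,q;r}$ for $K_{p,q}$ minus a matching with $r$ edges. The class $\cal K$ consists of those with $p\ge4$, together with $K_{3,3;2}$. The graph $M_n$ has vertices $w_1,w_2,w_3$ and $u_i,v_i$ $(0\le i\le n)$, and its edges are
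\[
u_iv_i,\ \ w_1u_i,\ \ w_2u_i,\ \ w_2v_i\quad(0\le i\le n),\qquad w_3v_i\quad(1\le i\le n),\qquad w_3u_0 .
\]
The graphs $M_n-X$ with $n\ge3$ and $X\subseteq\{u_0,v_0,v_1,u_2\}$ form the class $\cal M$, and their complements form $\cal N$.

\begin{theorem}[Ding, Weber, and Xia]\label{thm:main}
An irreducible prime graph $G$ is $\{\mathbb L_1,\mathbb L_3\}$-free if and only if $G\in\mathcal L\cup\mathcal N$ or all components of $\ov G$ lie in $\mathcal J\cup\mathcal K$.
\end{theorem}

We prove one lemma for each of the three cases and then deduce the theorem. Note that graphs in $\cal K$ are $\{P_6,\A\}$-free. Indeed, $P_6$ and $\A$ are connected bipartite graphs in which some vertex has two non-neighbors on the opposite side.

\subsection{Triangle-free complements}

The first lemma corresponds to (5.2.1) of \cite{dwx}. The idea of starting from a maximal complete bipartite subgraph comes from the treatment of $\A$-free bipartite graphs in \cite[Section 3.1.5]{aclz}.

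\begin{lemma}\label{lem:tf}
Every connected coprime $\{K_3,\A\}$-free graph $H$ belongs to $\mathcal J\cup\mathcal K$.
\end{lemma}

\noindent{\bf Proof.} We may assume that $H$ has a 4-cycle. Extend it to a maximal complete bipartite subgraph, with sides $X_0,Y_0$. Let $X$ be the set of vertices with a neighbor in $Y_0$, and $Y$ the set of those with a neighbor in $X_0$. As $H$ has no triangle, $X\cap Y=\emptyset$. As $H$ is coprime, $X_1=X-X_0$ and $Y_1=Y-Y_0$ are nonempty.

Let $x\in X_1$ and $y\in Y_1$. By maximality, $x$ has a neighbor $y_0$ and a non-neighbor $y_0'$ in $Y_0$, and $y$ has a neighbor $x_0$ and a non-neighbor $x_0'$ in $X_0$. Then $xy$ is an edge, or else $x\,y_0\,x_0'\,y_0'\,x_0\,y$ is an $\A$. So $X_1$ is complete to $Y_1$, and hence $X$ and $Y$ are stable. Moreover, $x$ has no neighbor $z\notin X\cup Y$, or else $z\,x\,y\,x_0\,y_0\,x_0'$ is an $\A$. By symmetry and connectivity, $V(H)=X\cup Y$.

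Every non-edge between $X$ and $Y$ lies within $X_1\cup Y_0$ or within $X_0\cup Y_1$. Suppose $ab$ and $ab'$ are two such non-edges. Since $H$ is coprime, we may assume that some $a'$ is adjacent to $b$ but not to $b'$. Then $a,a',b,b'$ all lie in one of the two sets. The other set contains an edge $cd$, with $c$ on the side of $a$, and $a\,d\,a'\,b\,c\,b'$ is an $\A$. Thus the non-edges between $X$ and $Y$ form a matching. By coprimeness, it leaves at most one vertex of each side uncovered. Finally $|X|,|Y|\ge3$, and $H$ is not $K_{3,3;3}=C_6$. So $H\in\cal K$. \hfill$\Box$

\subsection{Complements with a triangle}

Call $H$ {\it admissible} if $H$ has a triangle and $\ov H$ is irreducible, prime, and $\{\mathbb L_1,\mathbb L_3\}$-free. Such a graph is coprime and $\A$-free, its complement is connected, and both parts of Observation \ref{obs} apply to it. All adjacencies in this subsection refer to $H$.

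\begin{lemma}\label{lem:p6}
If $H$ is admissible and $P_6\preceq H$, then $H\in\cal M$.
\end{lemma}

\noindent{\bf Proof.} Let $P=p_1\cdots p_6$ be any induced path. The {\it trace} of a vertex $x$, on or off $P$, is the set $\{i:xp_i\in E(H)\}$, written as a string.

\medskip\noindent{\bf Claim 1.} {\it Every trace is $123456$, or $1346$, or a set of at most two non-consecutive indices.}

By Observation \ref{obs}(1), the contents of a trace obey the implications
\[
12\Rightarrow456,\qquad 23\Rightarrow56,\qquad 34\Rightarrow16,\qquad 45\Rightarrow12,\qquad 56\Rightarrow123 .
\]
So a trace with two consecutive indices is $123456$ or $1346$. Up to reversing $P$, it remains to exclude a vertex $x$ with trace $135$ or $136$. In these cases $p_1\,x\,p_3\,p_4\,p_5\,p_6$ or $p_6\,x\,p_1\,p_2\,p_3\,p_4$, respectively, is an $\A$. This proves the claim.

\medskip Let $Z$, $W$, and $S$ be the sets of vertices of the three kinds, in the order listed. Then $V(P)\subseteq S$.

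\medskip\noindent{\bf Claim 2.} {\it $H[S]$ has no triangle.}

No $p_i$ misses a triangle, so the traces of a triangle in $S$ partition $\{1,\ldots,6\}$ into three pairs. Suppose one of its vertices has trace $\{i-1,i+1\}$. Putting this vertex in place of $p_i$ gives an induced path $P'$. One of the other two vertices is nonadjacent to $p_i$ and so has exactly three neighbors on $P'$, contrary to Claim 1 for $P'$. Hence the indices in each pair differ by at least three, and the pairs are $14$, $25$, $36$. If $x$ and $y$ have the first two traces, then $p_3\,p_2\,p_1\,x\,y\,p_5$ is an $\A$. This proves the claim.

\medskip Let $D\subseteq S$ be the set of vertices with trace $13$ or $46$. It contains $p_2$ and $p_5$.

\medskip\noindent{\bf Claim 3.} {\it $Z=\emptyset$, and $W$ consists of one vertex, whose neighborhood is $S-D$.}

Let $w\in W$ and $s\in S$. If $s$ has trace $13$, then $s$ is nonadjacent to $w$, since $p_5$ misses $\{s,w,p_1\}$. Trace $46$ is symmetric. Conversely, suppose $s$ is nonadjacent to $w$. As $s$ does not miss the triangle $wp_3p_4$, we may assume that $s$ is adjacent to $p_3$. If its trace is $3$ or $35$, then $p_6\,w\,p_1\,p_2\,p_3\,s$ is an $\A$. If its trace is $36$, then $p_1\,w\,p_4\,p_5\,p_6\,s$ is an $\A$. So $s\in D$.

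Each vertex of $S$ misses one of $p_1p_2$, $p_3p_4$, $p_5p_6$, and is therefore complete to $Z$. Hence the nonadjacent pairs in $S\times(W\cup Z)$ are exactly $D\times W$. The set $W$ is stable, since it is complete to $p_1$ while $p_5$ misses $W\cup\{p_1\}$. The set $D$ is stable too: adjacent vertices with equal traces contradict Claim 2, and if adjacent vertices $x,y$ have traces $13,46$, then $p_1\,x\,p_3\,p_4\,y\,p_6$ is an $\A$. Now Observation \ref{obs}(2) gives $|W\cup Z|\le1$. Equality holds because $H$ has a triangle, and the one vertex is not in $Z$ because $\ov H$ is connected. This proves the claim.

\medskip Write $W=\{w_2\}$, $w_1=p_2$, and $w_3=p_5$. Since the trace of a vertex determines its adjacency to $w_2$, the graph $H-w_2=H[S]$ is coprime. Its component containing $P$ is not in $\cal K$, so by Lemma \ref{lem:tf} this component has no 4-cycle. In particular, $D=\{w_1,w_3\}$.

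Partition $S-D$ into $U,V,U_0,V_0$, the sets of vertices adjacent to $w_1$ only, to $w_3$ only, to both, and to neither. An edge within $S-D$ forms a triangle with $w_2$. So each of $w_1,w_3$ is adjacent to at least one of its ends, and by Claim 2 to exactly one. Such an edge therefore joins $U$ to $V$ or $U_0$ to $V_0$. Every $u\in U_0$ is adjacent to every $v\in V_0$, or else $v\,w_2\,p_1\,w_1\,u\,w_3$ is an $\A$.

By the absence of 4-cycles, $|U_0|\le1$ and the edges between $U$ and $V$ form a matching. By coprimeness, $|V_0|\le1$ and each of $U,V$ has at most one unmatched vertex. Let $n$ be the number of components of $H[U\cup V]$. Then $n\ge3$, as $p_1,p_3,p_6$ lie in different components, and $H\cong M_n-X$ for some $X\subseteq\{u_0,v_0,v_1,u_2\}$. \hfill$\Box$

\begin{lemma}\label{lem:nop6}
If $H$ is admissible and $P_6$-free, then $\ov H\in\cal L$.
\end{lemma}

\noindent{\bf Proof.} By the Bermond--Meyer theorem, it suffices to prove Claims 1 and 3 below.

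\medskip\noindent{\bf Claim 1.} {\it $H$ has no induced $C_5\cup K_1$ or $P_4\cup K_2$.}

Suppose $F$ is such a subgraph. Let $F_1$ be its larger component, with vertices $p_1,p_2,\ldots$ in order, and let $F_2$ be the other. Consider a vertex $x$ that is not complete to $F$. Suppose $x$ has a neighbor in $F_1$ and a neighbor $q$ in $F_2$.

If $F_1=C_5$, then by Observation \ref{obs}(1), adjacency to $p_i$ and $p_{i+1}$ forces adjacency to $p_{i+3}$, with indices modulo 5. So, up to symmetry, the neighborhood of $x$ in $F_1$ is $\{p_1\}$, $\{p_1,p_3\}$, or $\{p_1,p_3,p_5\}$. Then $q\,x\,p_1\,p_2\,p_3\,p_4$ is an induced $P_6$ or an $\A$.

If $F_1=P_4$, then $x$ is complete to no edge of $F$, since two applications of Observation \ref{obs}(1) would make it complete to $F$. So, up to symmetry, its neighborhood in $F_1$ is $\{p_1\}$, $\{p_2\}$, $\{p_1,p_4\}$, or $\{p_1,p_3\}$. In the first three cases, $F_2$, $x$, and three vertices of $F_1$ induce a $P_6$. In the last, $q\,x\,p_1\,p_2\,p_3\,p_4$ is an $\A$.

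Hence the neighbors of $x$ in $F$ lie in one component, and by Observation \ref{obs}(1) they form a stable set. In particular, $x$ misses an edge of $F$, so $x$ is adjacent to all vertices complete to $F$. As $x$ was arbitrary and $\ov H$ is connected, no vertex is complete to $F$. The neighborhoods of the vertices of a triangle now cover $F$ by three stable sets, each inside one component. But $\chi(F_1)+\chi(F_2)=4$. This proves the claim.

\medskip\noindent{\bf Claim 2.} {\it If edges $e,f$ induce $2K_2$, then every other vertex has as many neighbors in $e$ as in $f$.}

By Observation \ref{obs}(1), a vertex complete to one edge is complete to the other. So a counterexample yields an induced $P_3\cup K_2$. By coprimeness, some vertex $x$ is adjacent to exactly one end of this $P_3$. As before, $x$ is complete to no edge of the $P_3\cup K_2$. Adding $x$ therefore gives an induced $P_4\cup K_2$ or $P_6$. This proves the claim.

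\medskip\noindent{\bf Claim 3.} {\it $H$ has no induced $\E\cup K_1$ or $3K_2\cup K_1$.}

Suppose otherwise. Either graph contains an induced $2K_2\cup2K_1$, with edges $aa',bb'$ and isolated vertices $c,d$. Let $Q$ consist of $a,a',b,b'$ and all vertices that miss these four. By Claim 2, the remaining vertices split into a set $T$ of vertices with exactly one neighbor in each of $aa',bb'$, and a set $Z$ of vertices complete to both. Since $aa'$ is a component of $H[Q]$, Observation \ref{obs}(1) shows that $H[Q]$ is triangle-free and $Z$ is complete to $Q$. Hence $T\ne\emptyset$, because $H$ has a triangle and $\ov H$ is connected. Also, by Claim 2,
\begin{equation}\tag{$*$}
\text{every vertex of $T$ has exactly one neighbor in every edge of $H[Q]$.}
\end{equation}

After renaming, some $t\in T$ is adjacent to $a,b,c$ and not to $d$. For $\E\cup K_1$, take its vertex of degree three. For $3K_2\cup K_1$, any $t\in T$ distinguishes the isolated vertex from one end of the third edge, by $(*)$, and we use these two vertices as $c$ and $d$.

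Suppose some $s\in T$ is adjacent to $a'$. Let $x,y\in Q-\{a,a'\}$ be nonadjacent, with $t$ adjacent to $x$ and not to $y$. If $s$ is adjacent to $y$ and not to $x$, then $x\,t\,a\,a'\,s\,y$ is an induced $P_6$ or an $\A$. If $s$ is adjacent to $x$ and not to $y$, then $y$ misses the 5-cycle $x\,t\,a\,a'\,s$, which is induced or contains a triangle. None of this is possible, so $s$ is adjacent to both or neither of $x,y$. Taking $(x,y)=(b,d)$, $(c,d)$, $(c,b')$ in turn, we find that $s$ is adjacent to both or neither of $b,b'$, a contradiction.

Thus $T$ is complete to $a$, and by symmetry to $b$. Since $b'$ misses $T\cup\{a\}$, the set $T$ is stable. If $x\in Q$ is adjacent to $s\in T$ and not to $s'\in T$, then $x\,s\,b\,s'\,a\,a'$ is an $\A$. So all vertices of $T$ have the same neighborhood $N$ in $Q$. By $(*)$, both $N$ and $Q-N$ are stable. It follows that $H[Q\cup T]$ is bipartite, so $Z\ne\emptyset$. But the nonadjacent pairs in $Q\times(T\cup Z)$ are exactly $(Q-N)\times T$, contrary to Observation \ref{obs}(2). \hfill$\Box$\medskip

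\noindent{\bf Proof of Theorem \ref{thm:main}.} Let $H=\ov G$, and suppose $G$ is $\{\mathbb L_1,\mathbb L_3\}$-free. If $H$ is triangle-free, apply Lemma \ref{lem:tf} to each component. Otherwise $H$ is admissible, and Lemmas \ref{lem:p6} and \ref{lem:nop6} give $G\in\mathcal N\cup\mathcal L$.

Conversely, graphs in $\cal L$ are $\{\mathbb L_1,\mathbb L_3\}$-free, and disjoint unions of graphs in $\mathcal J\cup\mathcal K$ are $\{K_3,\A\}$-free. It remains to check $M_n$. The graph $M_n-w_2$ has girth five. So the triangles of $M_n$ are the $w_2u_iv_i$, and no vertex misses one. Suppose $x_1\cdots x_6$ is an $\A$ in $M_n$. Its 4-cycle contains $w_2$, whose only non-neighbors are $w_1$ and $w_3$. Since $x_3$ and $x_4$ each have three non-neighbors, we may assume $x_2=w_2$ and $\{x_4,x_6\}=\{w_1,w_3\}$. This forces $x_5=u_0$ and $x_1=v_0$, which is impossible since $u_0v_0$ is an edge. \hfill$\Box$

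\section{Splitter theorems}

We now prove Theorems 3.2 and 3.6 of \cite{dwx}. Fix a prime graph $G$. A {\it copy} of a prime graph $H$ is an induced subgraph of $G$ isomorphic to $H$; we often call the copy $H$ as well, and write $H+x$ for the subgraph induced by it and a further vertex $x$. If $H+x$ is not prime, then $x$ has a twin $y$ in $H+x$, and $H-y+x$ is another copy. The roles of $x$ and $y$ are then interchangeable. As $G$ is prime, we may therefore assume that some vertex $z$ outside $H+x$ is adjacent to $x$ and not to $y$. This opening step is the same as in \cite{dwx}.

\subsection{Connected graphs}

\begin{theorem}[Ding, Weber, and Xia]\label{thm:conn}
If $H\prec G$ are connected and prime and $|H|\ge2$, then $G$ can be reached from $H$, up to isomorphism, by adding one vertex at a time so that every intermediate graph is connected and prime.
\end{theorem}

\noindent{\bf Proof.} By induction, it suffices to make one step. Choose a copy $H$ and a vertex $x$ outside it so that $x$ has as many neighbors in $H$ as possible. Then $H+x$ is connected, so we may assume that it is not prime. Take $y$ and $z$ as above; interchanging $x$ and $y$ does not affect the extremal choice.

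If $z$ misses $H$, then $x$ is its only neighbor in the copy $H-y+x$. Since $x$ has a neighbor in this copy, adding $z$ to it gives a connected prime graph. Otherwise $H+z$ is connected. If $z$ had a twin $u$ in $H+z$, then $u$ would be distinct from and nonadjacent to $y$, and hence nonadjacent to $x$. So $x$ would have more neighbors in the copy $H-u+z$ than in $H$. Therefore $H+z$ is prime. \hfill$\Box$

\subsection{Doubly connected graphs}

A graph with at least two vertices is {\it doubly connected} if it and its complement are connected. A {\it $P_4$-augmentation} of $H$ arises by substituting $H$ for any one vertex of $P_4$, or for the degree-two vertex of the bull (a triangle with pendant edges at two of its vertices). If $H$ is prime and doubly connected, then so are its $P_4$-augmentations. Let $T_n$ consist of cliques $\{a_0,\ldots,a_n\}$ and $\{b_1,\ldots,b_{n+1}\}$, with $a_i$ adjacent to $b_j$ exactly when $j\le i$. The members of $\mathcal T=\{T_n:n\ge1\}$ are prime and doubly connected.

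\begin{theorem}[Ding, Weber, and Xia]\label{thm:dc}
If $H\prec G$ are doubly connected and prime and $G\notin\cal T$, then $G$ can be reached from $H$, up to isomorphism, through doubly connected prime graphs, where each step adds one mixed vertex or is a $P_4$-augmentation.
\end{theorem}

We need two lemmas. The first is a form of a well-known fact from modular decomposition; compare \cite{ci} and \cite[Theorem 2.2]{dwx}.

\begin{lemma}\label{lem:module}
Let $K$ be a nonempty proper induced subgraph of a doubly connected graph $G$. If no vertex is mixed on $K$, then $G$ contains an induced $P_4$-augmentation of $K$.
\end{lemma}

\noindent{\bf Proof.} Outside $K$, let $N$ be the set of vertices complete to $K$, and $M$ the set of those missing $K$. We obtain a $P_4$ with $K$ substituted for a vertex if a vertex of $N$ is mixed on an edge in $M$, or a vertex of $M$ is mixed on a non-edge in $N$. Assume neither happens. Double connectivity then implies that $N\ne\emptyset$, that every vertex of $M$ has a neighbor in $N$, and that every vertex of $N$ has a non-neighbor in $M$. Choose $u\in N$ with the most neighbors in $M$, a non-neighbor $v'\in M$ of $u$, and a neighbor $v\in N$ of $v'$. By the choice of $u$, some $u'\in M$ is adjacent to $u$ and not to $v$. By our assumption, $uv$ is an edge and $u'v'$ is not. This gives the bull. \hfill$\Box$\medskip

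Call a prime graph $H$ {\it stuck} if, whenever a vertex $x$ is mixed on a copy $H'$ of $H$, it has a twin in $H'+x$. The ladder in the next proof is a reduced form of the partition in \cite[Lemma 3.3]{dwx}, and the last step follows the proof of \cite[Theorem 3.6]{dwx}.

\begin{lemma}\label{lem:ladder}
Let $H$ be doubly connected, prime, and stuck, and let some vertex $x$ be mixed on a copy of $H$. Then, for some $n\ge2$, we have $H\cong T_{n-1}$ and $T_n\preceq G$, and $T_n$ is stuck.
\end{lemma}

\noindent{\bf Proof.} Take $y,z$ as above. As in the proof of Theorem \ref{thm:conn}, if $z$ missed $H$, then it would be mixed on $H-y+x$ without a twin. So $z$ is mixed on $H$ and has a twin $u$ in $H+z$, which is nonadjacent to $y$ and $x$. Put $K=H+x+z$.

Consider an induced $T_n$ in $K$ such that no other vertex of $K$ is mixed on either of its two cliques. In the list $a_0,b_1,a_1,b_2,\ldots,a_n,b_{n+1}$, deleting an inner term from $K$ makes the two terms beside it twins. Hence all graphs obtained from $K$ by deleting two consecutive terms are isomorphic. Call the list a {\it ladder} if they are copies of $H$. Then $y,z,x,u$ is a ladder; choose a longest one.

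Suppose $a_n$ has a non-neighbor in $K$ off the ladder. Then $a_n$ is mixed on the copy $K-a_n-b_{n+1}$, so it has a twin $a_{n+1}$ in $K-b_{n+1}$. The closed neighborhood of $a_{n+1}$ contains $a_0$ and $b_n$. So $a_{n+1}$ is off the ladder, and is thus adjacent to $b_{n+1}$ as well. Next, $b_{n+1}$ is mixed on the copy $K-a_{n+1}-b_{n+1}$, so it has a twin $b_{n+2}$ in $K-a_{n+1}$. This vertex is adjacent to $b_{n+1}$ and not to $a_n$, so it is off the ladder and nonadjacent to $a_{n+1}$. We have lengthened the ladder, a contradiction.

By symmetry, both $a_n$ and $b_1$, and hence all vertices of the ladder, are complete to the rest of $K$. The copy $K-a_0-b_1$ has a connected complement, so the rest is empty. Thus $K\cong T_n$ and $H\cong T_{n-1}$, where $n\ge2$ since $H$ is connected.

Finally, a vertex $v$ is mixed on a copy of $T_n$ without having a twin exactly when, up to symmetry, one of the following holds:
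\begin{enumerate}[label=(\roman*)]
\parskip -2pt
\item $v$ is mixed on the copy but not on $\{a_0,b_{n+1}\}$;
\item $v$ is adjacent to $a_0$ and misses $\{a_j,b_{n+1}\}$ for some $j$;
\item $v$ is complete to $\{a_0,b_k\}$ and misses $\{b_j,b_{n+1}\}$ for some $j<k$.
\end{enumerate}
Each condition persists in $T_n-a_i-b_i\cong T_{n-1}$ for a suitable $i\in\{1,\ldots,n\}$, except for (iii) with $n=2$. In that case, (i) holds for the induced path $a_0a_1b_1b_2\cong T_1$. Since $T_{n-1}$ is stuck, so is $T_n$. \hfill$\Box$\medskip

\noindent{\bf Proof of Theorem \ref{thm:dc}.} Again one step suffices. Adding a mixed vertex preserves double connectivity, so we may assume that $H$ is stuck. Apply Lemma \ref{lem:ladder} repeatedly for as long as possible. We arrive at an induced subgraph $K\succeq H$ on which no vertex is mixed, with $K\cong H$ or $K\in\cal T$. In either case $K\ne G$. By Lemma \ref{lem:module}, $G$ contains a $P_4$-augmentation of $K$, and therefore one of $H$. \hfill$\Box$

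\section*{Declaration of AI Use}

This paper was written by an AI system. None of its proofs relies on a computer calculation.

\end{document}
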